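\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the asymptotic mean value property for $p$-harmonic functions in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{\emph{Key words:} mean value property, $p$-harmonic function, critical point. MSC2020: 35J92, 35B05, 31C45.}

\begin{abstract}
We prove that the pointwise asymptotic mean value property of $p$-harmonic functions fails for every $p>2$ in every dimension $d\geq3$, and that it fails for an open set of boundary data. We also prove that it holds in dimension $d$ when $p<2$ is close enough to $2$.
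\end{abstract}

\section{Introduction}

A harmonic function equals its average over balls. For $p$-harmonic functions, that is, weak solutions of $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$ in a domain of $\R^d$, the role of the average is played by
\[
M_ru(X)=\frac{p-2}{p+d}\cdot\frac12\Big(\sup_{B(X,r)}u+\inf_{B(X,r)}u\Big)+\frac{d+2}{p+d}\fint_{B(X,r)}u ,
\]
or by the variational mean $\mu_ru(X)$, the number $c$ that minimizes $\int_{B(X,r)}|u-c|^p$. A $p$-harmonic function is $C^{1,\alpha}$, with interior estimates (see \cite{Le}). Where its gradient does not vanish it is smooth and solves
\[
\Delta_p^Nu:=\Delta u+(p-2)\frac{D^2u\,\nabla u\cdot\nabla u}{|\nabla u|^2}=0 .
\]
At such points Taylor's formula leads to
\begin{align}
u(X)&=M_ru(X)+o(r^2),\label{AMVP}\\
u(X)&=\mu_ru(X)+o(r^2)\label{VMVP}
\end{align}
as $r\to0$. Understood in the viscosity sense, each expansion characterizes $p$-harmonicity (\cite{MPR}, \cite{IMW}). The question considered here is whether $p$-harmonic functions satisfy them in the classical sense at critical points too.

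In the plane, \eqref{AMVP} does hold at every point. Lindqvist and Manfredi \cite{LM} proved this for $1<p<9.52\ldots$, and Arroyo and Llorente \cite{AL} for $1<p<\infty$. In higher dimensions, Arroyo, Calder and Parviainen have recently found counterexamples.

\begin{theorem*}(\cite{ACP})
Let $d\geq3$. If $p>2$ is close enough to $2$, there is a $p$-harmonic function in $\R^d$ for which \eqref{AMVP} and \eqref{VMVP} fail at the origin.
\end{theorem*}

For \eqref{AMVP} they also cover, with computer assistance, the range $2.0000001\leq p\leq100$ when $3\le d\leq10$ (except for a small interval when $d=3$), and the range $2.0000001\le p\leq76.5$ when $d\geq10$. Their examples are homogeneous and axially symmetric, or cylindrical extensions of such functions.

Our main result settles the whole range $p>2$, for both means and without computer assistance. It also shows that the failure needs no symmetry and survives perturbations of the data.

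\begin{thm}\label{T1}
Let $d\geq3$, $2<p<\infty$, and let $B\subset\R^d$ be a ball. There is a nonempty open set $\mathcal O\subset C(\partial B)$ with the following property. If $u\in C(\overline B)$ is $p$-harmonic in $B$ and $u|_{\partial B}\in\mathcal O$, then at some point $X_0\in B$ the limits
\[
\lim_{r\to0}\frac{M_ru(X_0)-u(X_0)}{r^2},\qquad
\lim_{r\to0}\frac{\mu_ru(X_0)-u(X_0)}{r^2}
\]
exist and are strictly positive.
\end{thm}

On the other side of $p=2$ the planar theorem does extend. We know of no earlier result of this kind for $d\geq3$ and $p\neq2$.

\begin{thm}\label{T2}
For each $d\geq3$ there is $p_d\in(1,2)$ such that, if $p_d<p<2$, every $p$-harmonic function in a domain $\Omega\subset\R^d$ satisfies \eqref{AMVP} and \eqref{VMVP} at each $X\in\Omega$.
\end{thm}

Thus, for $d\geq3$ and $p_d<p<\infty$, the pointwise property holds for all $p$-harmonic functions if and only if $p\leq2$. We do not decide the range $1<p\leq p_d$.

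The examples in Theorem \ref{T1} are not homogeneous. Write $X=(x,y)\in\R^2\times\R^{d-2}$ and let $U(x)$ be the planar $p$-harmonic saddle, whose degree is less than $2$ when $p>2$. Both means of $U$ vanish at the origin by symmetry. However, the equation linearized at $U$ has solutions $y_j^2+v(x)$ of degree exactly $2$, which have no planar counterpart. We compute them in the hodographic plane (Section 2), show that they give the second term in the expansion of actual solutions (Sections 3 and 4), and check that their means are positive (Section 5). The hodographic method is that of \cite{IM}, as used in \cite{LM} and \cite{AL}. The iteration follows the usual pattern for cylindrical singularities, as in Simon's work \cite{Si}: linearize, exclude concentration along the axis, and remove the slow modes by rigid motions. For $p>2$ near $2$, Oh \cite{Oh} has shown that blow-ups of the order of $U$ at critical points are zero or planar.

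Theorem \ref{T2} is proved in Section 6 by following the quadratic harmonic part of $u$ across scales. This idea was used for $p>2$ by Lee and Lee \cite{LL} and by Oh \cite{Oh}.

\section{The hodographic representation of the linearized equation}

In Sections 2 to 5 we fix $p>2$ and $d\geq3$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $p$ and $d$, unless otherwise stated, and $a\approx b$ if $a\lesssim b\lesssim a$. Let $t$ be the unique number in $(1,3)$ with
\[
p-1=\frac{t(t+1)}{3-t},
\]
and put
\[
\kappa=t+1\in(2,4),\qquad k=1+\frac1t\in\Big(\frac43,2\Big),\qquad b=\frac{p-2}{t}>0 .
\]
In the hodographic plane $\xi=\rho e^{i\theta}$ consider the operator
\[
\Lambda=\partial_\rho^2+(p-1)\big(\rho^{-1}\partial_\rho+\rho^{-2}\partial_\theta^2\big).
\]
It annihilates $\rho^\lambda e^{\pm in\theta}$ exactly when $\lambda^2+(p-2)\lambda=(p-1)n^2$. This equation has one negative root and one root $\lambda_n\geq0$. The sequence $\lambda_n$ is increasing, $\lambda_n\approx n$, and
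\begin{equation}\label{lambdas}
\lambda_0=0,\qquad\lambda_1=1,\qquad\lambda_2=\kappa<2t<\lambda_3 .
\end{equation}
The last inequality reduces to $2t^2-7t+15>0$. It is the inequality used in \cite{AL} at a simple critical point.

We recall the construction of the planar saddle (\cite{Ar}, \cite{IM}). Let $W=\rho^\kappa\cos2\theta$, so that $\Lambda W=0$, and set
\begin{align*}
H(\xi)&=\nabla W=\rho^te^{i\theta}(\kappa\cos2\theta-2i\sin2\theta),\\
J(\xi)&=-\det D^2W=t\rho^{2t-2}\big(\kappa(4-\kappa)\cos^22\theta+4t\sin^22\theta\big)>0 .
\end{align*}
Let $\psi(\theta)$ be the continuous argument of $\kappa\cos2\theta+2i\sin2\theta$ with $\psi(0)=0$. Then $\arg H=\theta-\psi$, $\psi'\geq4/\kappa>1$ and $\psi(\theta+2\pi)=\psi(\theta)+4\pi$. Hence $H$ is a diffeomorphism of $\R^2\setminus\{0\}$. Let $U$ be the Legendre transform of $W$:
\[
U(H(\xi))=\xi\cdot H(\xi)-W(\xi)=t\rho^\kappa\cos2\theta,\qquad \nabla U(H(\xi))=\xi .
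\]
It is homogeneous of degree $k$ and of class $C^{1,k-1}$, and $|\nabla U|^{p-2}\approx|x|^b$.

If a planar function $u$ has nonzero gradient and invertible Hessian, and $u^*$ is its local Legendre transform, then $D^2u=(D^2u^*)^{-1}$ gives
\begin{equation}\label{legendre}
\Delta^N_pu(x)=\frac{\Lambda u^*}{\det D^2u^*}(\nabla u(x)).
\end{equation}
So $U$ is $p$-harmonic away from the origin, and also across it because $\nabla U$ is locally bounded.

We regard $U$ as a function of $X=(x,y)\in\R^2\times\R^{d-2}$, and write
\[
\Sigma=\{x=0\},\qquad Z_r=\{|x|<r,\ |y|<r\}.
\]
Outside $\Sigma$ define $Lh=\frac{d}{d\eps}\big|_{\eps=0}\Delta_p^N(U+\eps h)$. Then $L=L_0+\Delta_y$, where $L_0$ is the planar linearization. The operator $L$ is uniformly elliptic and has no zeroth order term. Its second and first order coefficients are smooth functions of $x\ne0$, homogeneous of degrees $0$ and $-1$.

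Put $\tilde h=h\circ H$. The local Legendre transform of $U+\eps h$ is $W-\eps\tilde h+O(\eps^2)$, so \eqref{legendre} yields
\begin{equation}\label{L0}
(L_0h)\circ H=J^{-1}\Lambda\tilde h .
\end{equation}
In particular, since $\Lambda\rho^{2-p}=0$,
\begin{equation}\label{Gamma}
\Gamma:=|\nabla U|^{2-p}\approx|x|^{-b}\qquad\text{satisfies}\qquad L\Gamma=0 .
\end{equation}

Set $m_1=8t-3-t^2>0$, $m_2=11+t^2$ and
\[
A_0=\frac{(3-t)(7-t)(t^2+3)}{(t+1)m_1m_2},\qquad A_1=\frac{3(3-t)(1+4t-t^2)}{m_1m_2}.
\]
Then $0<A_0<A_1$, because $(t+1)m_1m_2(A_1-A_0)=2(t-1)(t+3)(3-t)^2$.

\begin{prop}\label{Pv}
The function $v$ defined by
\begin{equation}\label{vdef}
\tilde v=-\rho^{2t}\big(A_0\kappa^2\cos^22\theta+4A_1\sin^22\theta\big)
\end{equation}
is homogeneous of degree $2$ and satisfies $L_0v=-2$. Moreover:

{\rm(i)} $U$ and $v$ are invariant under $x\mapsto\bar x$, while $U(ix)=-U(x)$ and $v(ix)=v(x)$.

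{\rm(ii)} As $\varphi$ runs over $[0,\pi/4]$, $U(e^{-i\varphi})$ decreases strictly to $0$ and $v(e^{-i\varphi})$ decreases from $-A_0$ to $-A_1$. In particular $A_0|x|^2\leq-v\leq A_1|x|^2$.

{\rm(iii)} The average of $v$ over the unit circle is
\[
\bar v=-\frac{2A_0+\kappa A_1}{\kappa+2}=-\frac{(3-t)(15-t+13t^2-3t^3)}{(t+1)m_1m_2}.
\]
\end{prop}

\begin{proof}
We have $2J=t\rho^{2t-2}\big[(3+6t-t^2)+(3-2t-t^2)\cos4\theta\big]$ and
\[
\Lambda\rho^{2t}=\frac{2tm_1}{3-t}\rho^{2t-2},\qquad
\Lambda(\rho^{2t}\cos4\theta)=-\frac{2tm_2}{3-t}\rho^{2t-2}\cos4\theta .
\]
Therefore $\Lambda\tilde v=-2J$ is solved by
\[
\tilde v=\frac{3-t}{2}\rho^{2t}\Big[-\frac{3+6t-t^2}{m_1}+\frac{3-2t-t^2}{m_2}\cos4\theta\Big].
\]
Evaluating at $\theta=0$ and $\theta=\pi/4$ shows that this is \eqref{vdef}. Statement (i) follows from $H(\bar\xi)=\overline{H(\xi)}$ and $H(i\xi)=-iH(\xi)$.

If $H(\xi)=e^{-i\varphi}$, then $\varphi=\psi-\theta$. As $\varphi$ increases from $0$ to $\pi/4$, $\theta$ increases from $0$ to $\pi/4$ and $\psi$ from $0$ to $\pi/2$. Furthermore
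\[
\frac{d}{d\varphi}U(e^{-i\varphi})=-\rho\sin\psi,\qquad v(e^{-i\varphi})=-A_0\cos^2\psi-A_1\sin^2\psi ,
\]
which proves (ii). Finally, (iii) follows from (i) and
\[
\frac4\pi\int_0^{\pi/4}\sin^2\psi\,d\varphi
=1-\frac4\pi\int_0^{\pi/4}\frac{4\sin^22\theta\,d\theta}{\kappa^2\cos^22\theta+4\sin^22\theta}
=\frac{\kappa}{\kappa+2}.\qedhere
\]
\end{proof}

For a symmetric matrix $Q$ of order $d-2$ we define
\[
V_Q(x,y)=Qy\cdot y+(\tr Q)\,v(x).
\]
This function is homogeneous of degree $2$ and locally Lipschitz, and $LV_Q=0$.

\section{Quantitative estimates for the linearized equation}

From now on we fix, as \eqref{lambdas} allows,
\[
0<\gamma<\min\Big\{\frac1{20},\ \frac b{30},\ \frac{\lambda_3}{t}-2\Big\}.
\]
Note that $\gamma<k-1$. Let $\mathcal P$ be the finite dimensional space, with any fixed norm, spanned by the functions
\[
1,\quad y_j,\quad U_{x_i},\quad y_jU_{x_i},\quad x_1U_{x_2}-x_2U_{x_1},\quad U,\quad V_Q .
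\]
Our aim is to show that these account for a bounded solution of $Lh=0$ up to order $2+\gamma$.

\begin{lem}\label{Ly}
If $Lh=0$ and $|h|\leq1$ in $Z_{3/4}\setminus\Sigma$, then $|D_y^jh|\lesssim1$ in $Z_{1/2}\setminus\Sigma$ for $j\leq4$.
\end{lem}

\begin{proof}
Since $L$ commutes with derivatives in $y$, it suffices to bound $h_{y_1}$ in $Z_{R-1/16}\setminus\Sigma$ when $h$ is a solution with $|h|\leq1$ in $Z_R\setminus\Sigma$, where $1/2\le R\le 3/4$. Let $\ell=1/32$ and $|y^0|<R-1/16$, and put
\[
g(x,y)=h(x,y^0+y)-h(x,y^0+y-2y_1e_1),\qquad (x,y)\in \overline{Z_\ell}\setminus\Sigma .
\]
This is a solution, odd in $y_1$. The matrix $Q=I-(d-1)e_1\otimes e_1$ has trace $-1$. So in $Z_\ell\cap\{y_1>0\}$ the solution $\Phi=V_Q+(d-1)\ell y_1$ satisfies $\Phi\geq|y|^2+A_0|x|^2$.

By \eqref{Gamma} and the maximum principle, $|g|\leq C\Phi+\eta\Gamma$ in this half cylinder for every $\eta>0$. Hence $|g(X)|\lesssim|X|$ in $Z_\ell\setminus\Sigma$. For $0<|x|<\ell/2$, the interior gradient estimate in the ball of center $(x,0)$ and radius $|x|/2$ gives $2|h_{y_1}(x,y^0)|=|g_{y_1}(x,0)|\lesssim1$. For $|x|\geq\ell/2$ the interior estimate applies directly to $h$.
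\end{proof}

\begin{lem}\label{Lplane}
Let $s\in\{1+\gamma,2+\gamma\}$. Suppose that $f$ is smooth, $|f|\lesssim1$ and $|L_0f|\lesssim|x|^{s-2}$ for $0<|x|<1/2$. Then
\[
\tilde f=\sum_{\lambda_n<ts}\rho^{\lambda_n}(a_n\cos n\theta+b_n\sin n\theta)+O(\rho^{ts}),\qquad |a_n|+|b_n|\lesssim1 .
\]
The sum is over $n\leq1$ if $s=1+\gamma$, and over $n\leq2$ if $s=2+\gamma$.
\end{lem}

\begin{proof}
We have $\lambda_1<t(1+\gamma)<\lambda_2<t(2+\gamma)<\lambda_3$. By \eqref{L0}, on a fixed interval $(0,\rho_0]$ each Fourier coefficient $f_n(\rho)$ of $\tilde f$ is bounded and satisfies
\[
f_n''+(p-1)\big(\rho^{-1}f_n'-n^2\rho^{-2}f_n\big)=O(\rho^{ts-2}),
\]
uniformly in $n$. If $\lambda_n<ts$, variation of constants from $\rho=0$ gives a particular solution of size $O(\rho^{ts})$. Boundedness excludes the negative power, so $f_n=c\rho^{\lambda_n}+O(\rho^{ts})$ with $|c|\lesssim 1$.

If $\lambda_n>ts$, the operator on the left maps $\rho^{ts}$ to $-c_n\rho^{ts-2}$ with $c_n\approx n^2$. The maximum principle, with the negative power as a barrier at $0$, gives $|f_n|\lesssim n^{-2}\rho^{ts}+(\rho/\rho_0)^{\lambda_n}$. These bounds add up to $O(\rho^{ts})$ for $\rho\leq\rho_0/2$. For larger $\rho$ the assertion is trivial.
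\end{proof}

\begin{prop}\label{Plin}
If $Lh=0$ and $|h|\leq1$ in $Z_{3/4}\setminus\Sigma$, there is $P\in\mathcal P$ with $\|P\|\lesssim1$ and $|h-P|\lesssim|X|^{2+\gamma}$ in $Z_{1/2}\setminus\Sigma$.
\end{prop}

\begin{proof}
In the variable $x$, the terms with $n=1$ in Lemma \ref{Lplane} are combinations of $U_{x_1}$ and $U_{x_2}$. Those with $n=2$ are combinations of $U$ and $x_1U_{x_2}-x_2U_{x_1}=2\rho^\kappa\sin2\theta$.

By Lemma \ref{Ly}, $L_0D_y^jh=-\Delta_yD_y^jh$ is bounded for $j\leq2$. Lemma \ref{Lplane} with $s=1+\gamma$ gives
\begin{align*}
h_{y_j}(x,0)&=\beta_j+B_j\cdot\nabla U(x)+O(|x|^{1+\gamma}),\\
D^2_yh(x,0)&=2Q+O(|x|^\gamma),
\end{align*}
with bounded $\beta_j$, $B_j$ and $Q$. Consequently $L_0\big(h(\cdot,0)-(\tr Q)v\big)=O(|x|^\gamma)$, and Lemma \ref{Lplane} applies to $h(\cdot,0)-(\tr Q)v$ with $s=2+\gamma$. Insert the three expansions in the second order Taylor formula in $y$, whose remainder is $O(|y|^3)$.
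\end{proof}

\section{The perturbation argument}

We now compare the nonlinear and linear equations. Suppose that $\eps^{1/5}\leq|x|\leq2$ and that $|x||\nabla w|+|x|^2|D^2w|\lesssim\eps$ at $X=(x,y)$. If $\eps$ is small, then so is $|\nabla w|/|\nabla U|\lesssim\eps|x|^{-k}$, and Taylor's formula gives
\begin{equation}\label{taylor}
|\Delta_p^N(U+w)-Lw|\lesssim\frac{|\nabla w||D^2w|}{|\nabla U|}+\frac{|D^2U||\nabla w|^2}{|\nabla U|^2}
\lesssim\eps^2|x|^{-k-2}\lesssim\eps^{6/5}.
\end{equation}
Closer to $\Sigma$ we use instead an energy estimate of Saint-Venant type.

\begin{lem}\label{Ltube}
Let $0<r\leq\ell\leq1$ and $T=\{|x|\leq r,\ |y-y^0|\leq\ell\}$. Let $u$ be $p$-harmonic near $T$, with $|\nabla u|\leq K$ in $T$. If $c\in\R$ and $|u-U-c|\leq m$ on $T\cap\{|x|=r\}$, then
\[
|u-U-c|\leq m+Ce^{-\ell/(Cr)}\qquad\text{on }T\cap\{y=y^0\},
\]
where $C=C(p,d,K)$.
\end{lem}

\begin{proof}
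Constants in this proof may depend on $K$. Let $f=(u-U-c-m)_+$ in $T$, extended by zero for $|x|>r$, and let $F=|\nabla u|^{p-2}\nabla u-|\nabla U|^{p-2}\nabla U$. On $\{f>0\}$, the standard inequalities for $p>2$ give
\[
F\cdot\nabla f\gtrsim|x|^b|\nabla f|^2+|\nabla f|^p,\qquad |F|\lesssim|x|^b|\nabla f|+|\nabla f|^{p-1}.
\]
For each fixed $y$ we have the Poincar\'e inequalities
\[
\int|x|^bf^2\,dx\lesssim r^2\int|x|^b|\nabla f|^2dx,\qquad\int f^p\,dx\lesssim r^p\int|\nabla f|^pdx .
\]
The first one follows by integrating $f^2\operatorname{div}(|x|^bx)$ by parts. Put $e(y)=\int(|x|^b|\nabla f|^2+|\nabla f|^p)\,dx$. H\"older's inequality then gives $\int|F|f\,dx\lesssim r\,e(y)$.

Test $\operatorname{div}F=0$ with $f\phi(y)$, where $\phi\geq0$ is a cutoff function in $\{|y-y^0|<\ell\}$. We obtain $\int e\phi\lesssim r\int e|\nabla\phi|$. Thus $E(s)=\int_{|y-y^0|<s}e$ satisfies $E(s)\leq\frac12E(s+C'r)$ whenever $s+C'r\leq\ell$, for a suitable $C'$. Iterating,
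\[
\int_{|y-y^0|<\ell/2}f^p\,dX\lesssim E(\ell/2)\lesssim e^{-\ell/(Cr)} .
\]
Let $K'$ be a Lipschitz bound for $f$ depending only on $p$ and $K$, and let $f_0=f(x,y^0)$. Then $f_0\le K'r$, and $f\geq f_0/2$ in the ball of center $(x,y^0)$ and radius $f_0/(2K')\leq\ell/2$. So $f_0^{p+d}\lesssim e^{-\ell/(Cr)}$. The lower bound for $u-U-c$ is proved in the same way.
\end{proof}

We will always take $r=\eps^{1/6}$ and $\ell=\eps^{1/12}$. Both the exponential error and the oscillation of $\eps V_Q$ on $T$ are then $o(\eps^{1+\gamma})$, uniformly for bounded $Q$ and $y^0$. The next lemma provides the starting point of the iteration.

\begin{lem}\label{Lstart}
Let $u_\eps$ be the $p$-harmonic function in $B(0,2)$ with boundary values $U+\eps V_I$. Then $\sup_{Z_1}|u_\eps-U-\eps V_I|=o(\eps^{1+\gamma})$ as $\eps\to0^+$.
\end{lem}

\begin{proof}
Comparison with $U\pm C\eps$ gives $|u_\eps-U-\eps V_I|\lesssim\eps$. Let
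\[
\Phi=C\eps^{b/5}\Gamma+\eps^{1/10}(4-|y|^2),
\]
with $C$ so large that $|u_\eps-U-\eps V_I|\leq\eps\Phi$ on the boundary of $G=B(0,2)\cap\{|x|>\eps^{1/5}\}$. By \eqref{taylor}, in $G$ we have
\[
\Delta_p^N(U+\eps V_I\pm\eps\Phi)=\mp2(d-2)\eps^{11/10}+O(\eps^{6/5}).
\]
For small $\eps$ the comparison principle gives $|u_\eps-U-\eps V_I|\leq\eps\Phi$ in $G$. Where $|x|\geq\eps^{1/6}$ we have $\Phi\lesssim\eps^{b/30}+\eps^{1/10}=o(\eps^\gamma)$. At the remaining points $(x,y^0)$ of $Z_1$, apply Lemma \ref{Ltube} with $c=\eps V_I(0,y^0)$ and the interior gradient bound for $u_\eps$.
\end{proof}

\begin{lem}\label{Lstep}
There is $C_0=C_0(p,d)$ such that for each $\tau\in(0,1/16)$ the following holds for all sufficiently small $\eps>0$. Let $u$ be $p$-harmonic in $Z_1$, and suppose that
\begin{equation}\label{close}
\sup_{Z_1}|u-U-\eps V_Q|\leq\eps^{1+\gamma},
\end{equation}
where $Q$ is symmetric and $|Q-I|\leq1/2$ in operator norm. Then there is $P\in\mathcal P$ with $\|P\|\leq C_0$ and
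\[
\sup_{Z_{2\tau}}|u-U-\eps V_Q-\eps^{1+\gamma}P|\leq C_0\tau^{2+\gamma}\eps^{1+\gamma}.
\]
\end{lem}

\begin{proof}
It suffices to take any sequence $(u_j,Q_j,\eps_j)$ satisfying the hypotheses, with $\eps_j\to0$, and to prove the conclusion along a subsequence with $C_0$ depending only on $p$ and $d$. Put
\[
w_j=u_j-U,\qquad h_j=\eps_j^{-1-\gamma}(w_j-\eps_jV_{Q_j}),
\]
so that $|w_j|\lesssim\eps_j$ and $|h_j|\leq1$.

We first pass to the limit outside $\Sigma$. Let $X\in Z_{3/4}$ with $s=|x|\geq\eps_j^{1/5}$. On $B(0,1/8)$, the $p$-harmonic functions $s^{-k}u_j(X+s\,\cdot)$ and $s^{-k}U(X+s\,\cdot)$ differ by $O(\eps_js^{-k})=o(1)$. The second is uniformly smooth, with gradient bounded away from zero. By the $C^{1,\alpha}$ estimate and interpolation, the two gradients are uniformly close in a smaller ball. Schauder estimates then make the first function uniformly smooth too, and the difference solves a linear uniformly elliptic equation with uniformly smooth coefficients. It follows that $|x||\nabla w_j|+|x|^2|D^2w_j|\lesssim\eps_j$ at $X$. By \eqref{taylor},
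\begin{equation}\label{almost}
|Lh_j|\lesssim\eps_j^{1/5-\gamma}\qquad\text{in }Z_{3/4}\cap\{|x|\geq\eps_j^{1/5}\}.
\end{equation}
By interior estimates, a subsequence of $h_j$ converges locally uniformly in $Z_{3/4}\setminus\Sigma$ to a solution of $Lh=0$ with $|h|\leq1$. Let $P$ be given by Proposition \ref{Plin}.

Next we claim that
\begin{equation}\label{unif}
\sup\big\{|h_j-h|:\ \eps_j^{1/6}\leq|x|\leq\tfrac14,\ |y|\leq\tfrac14\big\}\to0 .
\end{equation}
Fix $r_0\in(0,1/4)$. For $|y^0|\leq1/4$ let $G=\{\eps_j^{1/5}<|x|<r_0,\ |y-y^0|<1/4\}$ and
\[
\Phi=32\big(|y-y^0|^2+(d-2)(v+A_1r_0^2)\big)+C\eps_j^{b/5}\Gamma+\omega_j\big(2-|y-y^0|^2\big).
\]
The three terms are nonnegative in $G$, and $L\Phi=-2(d-2)\omega_j$. Choose $C$ so that the second term is at least $2$ on $\{|x|=\eps_j^{1/5}\}$. Choose $\omega_j\to0$ larger than the supremum of $|Lh_j|$ in \eqref{almost} and than that of $|h_j-h|$ on $\{|x|=r_0,\ |y|\leq1/2\}$. Then $|h_j-h|\leq\Phi$ on $\partial G$, hence in $G$. At the points of $G$ with $y=y^0$ and $|x|\geq\eps_j^{1/6}$ we get
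\[
|h_j-h|\lesssim r_0^2+\eps_j^{b/30}+\omega_j .
\]
Since the convergence is uniform for $r_0\le|x|\le1/4$ and $r_0$ is arbitrary, \eqref{unif} follows.

Thus $|h_j-P|\leq C\tau^{2+\gamma}+o(1)$ in $Z_{3\tau}\cap\{|x|\geq\eps_j^{1/6}\}$. At a point $(x,y^0)\in Z_{2\tau}$ with $|x|<\eps_j^{1/6}$, apply Lemma \ref{Ltube} with $c$ the value of $\eps_jV_{Q_j}+\eps_j^{1+\gamma}P$ at $(0,y^0)$. This function has oscillation $o(\eps_j^{1+\gamma})$ on $T$, uniformly in $y^0$. So the same bound for $h_j-P$ holds in all of $Z_{2\tau}$.
\end{proof}

We can now prove the singular expansion on which Theorem \ref{T1} rests.

\begin{prop}\label{Pexp}
Let $\eps>0$ be small enough, and let $u$ be $p$-harmonic in $Z_1$ and satisfy \eqref{close} with $Q=I$. Then there are a rigid motion $\mathcal T$ with $\mathcal T0\in Z_1$, a number $a>0$ and a positive definite matrix $Q_*$ such that
\[
u(\mathcal TX)=u(\mathcal T0)+aU(X)+V_{Q_*}(X)+O\big(|X|^{2+\gamma(2-k)}\big)\qquad\text{as }X\to0 .
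\]
\end{prop}

\begin{proof}
Fix $\tau\in(0,1/16)$ with $3C_0\tau^{\gamma(k-1)}\leq1$. We first describe one step, for any $(u,Q,\eps)$ as in Lemma \ref{Lstep}. Write $\eta=\eps^{1+\gamma}$. The function $P$ given by the lemma has the form
\[
P=c_0+\beta\cdot y+\big((\alpha,0)+\Xi X\big)\cdot\nabla U+c_1U+V_R,
\]
where $\alpha\in\R^2$, $\Xi$ is a skew-symmetric $d\times d$ matrix, and all coefficients are $O(1)$. Define the rigid motion
\[
SX=e^{\eta\Xi}X+\big(\eta\alpha,\ \tfrac12\eps^\gamma Q^{-1}\beta\big).
\]
Since $U$ is $C^{1,k-1}$ and independent of $y$, in $Z_1$ we have
\begin{align*}
U\circ S&=U+\eta\big((\alpha,0)+\Xi X\big)\cdot\nabla U+O(\eta^k),\\
\eps V_Q\circ S&=\eps V_Q+\eta\,\beta\cdot y+\text{const}+O(\eps\eta),\\
\eta(c_1U+V_R)\circ S&=\eta(c_1U+V_R)+O(\eps^\gamma\eta).
\end{align*}
Put $a'=1+c_1\eta$ and $Q'=(Q+\eps^\gamma R)/a'$. Adding the three lines,
\[
U+\eps V_Q+\eta P=c'+a'(U+\eps V_{Q'})\circ S+o(\eta)
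\]
for some constant $c'$. For small $\eps$ we have $S^{-1}Z_\tau\subset Z_{2\tau}$. Set
\[
u'(X)=\frac{u(S^{-1}(\tau X))-c'}{a'\tau^k},\qquad\eps'=\tau^{2-k}\eps .
\]
Then $u'$ is $p$-harmonic in $Z_1$ and
\[
\sup_{Z_1}|u'-U-\eps'V_{Q'}|\leq3C_0\tau^{2+\gamma-k}\eps^{1+\gamma}\leq(\eps')^{1+\gamma}.
\]
Also $|Q'-Q|\lesssim\eps^\gamma$ and $|a'-1|\lesssim\eps^{1+\gamma}$.

Start now from $Q_0=I$, and let $r_j=\tau^j$ and $\eps_j=\eps r_j^{2-k}$. If $\eps$ is small, then so is $\sum\eps_j^\gamma$. The successive matrices therefore satisfy $|Q_j-I|\leq1/2$, and the step can be repeated indefinitely. Let $S_j$ be the successive motions, and put $G_jX=r_jS_j^{-1}(X/r_j)$ and $\mathcal T_j=G_0\cdots G_{j-1}$. Undoing the scalings, we find constants $e_j$ and $a_j$ with
\begin{equation}\label{stepj}
u\circ\mathcal T_j=e_j+a_j(U+\eps V_{Q_j})+O(r_j^k\eps_j^{1+\gamma})\qquad\text{in }Z_{r_j}.
\end{equation}
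Here $a_j=a+O(\eps_j^{1+\gamma})$ for some $a>0$, and $Q_j=Q_\infty+O(\eps_j^\gamma)$ with $|Q_\infty-I|\leq1/2$.

The $x$-component of $G_iX-X$ is $O(\eps_i^{1+\gamma}(r_i+|X|))$, and its $y$-component is $O(\eps_i^\gamma(r_i+|X|))$. Hence $\mathcal T_j$ converges to a rigid motion $\mathcal T$. Summing over $i\geq j$, we see that for $X\in Z_{r_j/2}$ the two components of $\mathcal T_j^{-1}\mathcal TX-X$ are $O(r_j\eps_j^{1+\gamma})$ and $O(r_j\eps_j^\gamma)$. So we may evaluate \eqref{stepj} at $\mathcal T_j^{-1}\mathcal TX$. As $U$ depends only on $x$ and $\eps r_j^2=r_j^k\eps_j$, this gives
\[
u(\mathcal TX)=e_j+a(U+\eps V_{Q_\infty})(X)+O(r_j^k\eps_j^{1+\gamma})\qquad\text{in }Z_{r_j/2}.
\]
The error is $O(r_j^{2+\gamma(2-k)})$. Subtract the same identity at $X=0$, choose $j$ with $r_j\approx|X|$, and set $Q_*=a\eps Q_\infty$.
\end{proof}

\section{Proof of Theorem 1}

It remains to compute the two means of $aU+V_Q$. Their signs are decided by the following inequalities.

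\begin{lem}\label{Lsign}
For every $p>2$, the numbers
\[
\delta_1=1+2\bar v-(p-2)A_0,\qquad \delta_2=1+\big(k(p-2)+2\big)\bar v
\]
are strictly positive.
\end{lem}

\begin{proof}
We have
\[
p-2=\frac{(t-1)(t+3)}{3-t},\qquad k(p-2)+2=\frac{t^3+t^2+5t-3}{t(3-t)},
\]
and $(t+1)m_1m_2=-t^5+7t^4-6t^3+74t^2+55t-33$. Substituting the values of $A_0$ and $\bar v$,
\[
\delta_1=\frac{4(t-1)(15+5t+5t^2-t^3)}{(t+1)m_1m_2},\qquad
\delta_2=\frac{(t-1)^2(2t^4+t^3-3t^2-21t+45)}{t(t+1)m_1m_2}.
\]
Since $1<t<3$, clearly $\delta_1>0$. The quartic in $\delta_2$ equals
\[
t^2(2t+3)(t-1)+(45-21t).
\]
For $t\leq2$ both terms are positive. For $2<t<3$ the first exceeds $28$ and the second exceeds $-18$.
\end{proof}

\begin{lem}\label{Lmeans}
Let $u$ be continuous, with $u=aU+V_Q+o(|X|^2)$ as $X\to0$, where $a>0$ and $\tr Q>0$. Then, with $B_1=B(0,1)$,
\[
\lim_{r\to0}\frac{M_ru(0)}{r^2}=\frac{\delta_1\tr Q}{p+d}>0,\qquad
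\lim_{r\to0}\frac{\mu_ru(0)}{r^2}=\frac{\int_{B_1}|U|^{p-2}V_Q}{\int_{B_1}|U|^{p-2}}>0 .
\]
\end{lem}

\begin{proof}
With $\eps=r^{2-k}$ we have $r^{-k}u(rX)=aU+\eps V_Q+o(\eps)$ uniformly on $\overline{B_1}$. By Proposition \ref{Pv}, the extreme values of $U$ on $\overline{B_1}$ are opposite. They are attained only at $y=0$, $x\in\{\pm1,\pm i\}$, where $V_Q=-A_0\tr Q$. The extremum points of $u(r\,\cdot)$ approach these points as $r\to0$, so
\[
\frac12\Big(\sup_{B(0,r)}u+\inf_{B(0,r)}u\Big)=-A_0(\tr Q)\,r^2+o(r^2).
\]
The averages over $B_1$ of $U$, $Qy\cdot y$ and $v$ are $0$, $\tr Q/(d+2)$ and $2\bar v/(d+2)$. This gives the first limit.

Let $\phi(s)=|s|^{p-2}s$, which is increasing and $C^1$. The number $r^{-2}\mu_ru(0)$ is the zero of the decreasing function
\[
c\longmapsto\frac1\eps\int_{B_1}\phi\big(r^{-k}u(rX)-\eps c\big)\,dX .
\]
Since $\int_{B_1}\phi(U)=0$, this function converges pointwise to $(p-1)a^{p-2}\int_{B_1}|U|^{p-2}(V_Q-c)$. This gives the second limit.

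By homogeneity, $\int_{B_1}|U|^{p-2}V_Q$ is a positive multiple of $\int_{\R^d}|U|^{p-2}V_Q\,e^{-|X|^2/2}$. Integrating in $y$ and then in $|x|$, we see that the latter is a positive multiple of
\[
\tr Q\int_{|x|=1}|U|^{p-2}\big(1+(k(p-2)+2)v\big).
\]
By Proposition \ref{Pv} this integral reduces to an arc on which both $|U|$ and $v$ decrease. Chebyshev's integral inequality bounds it below by $\delta_2\int_{|x|=1}|U|^{p-2}>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem 1}]
We may assume that $B=B(0,2)$. Fix $\eps>0$ so small that Proposition \ref{Pexp} applies and that the supremum in Lemma \ref{Lstart} is at most $\eps^{1+\gamma}/2$. Let
\[
\mathcal O=\Big\{f\in C(\partial B):\ \max_{\partial B}|f-U-\eps V_I|<\tfrac12\eps^{1+\gamma}\Big\}.
\]
If $u$ is $p$-harmonic with boundary values in $\mathcal O$, then $|u-u_\eps|\leq\eps^{1+\gamma}/2$ by comparison, so \eqref{close} holds with $Q=I$. Take $\mathcal T$ from Proposition \ref{Pexp} and $X_0=\mathcal T0$. Both means commute with rigid motions and with the addition of constants. Lemma \ref{Lmeans}, applied to $u\circ\mathcal T-u(X_0)$, completes the proof.
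\end{proof}

\section{Proof of Theorem 2}

In this section $p=2-\sigma$ with $\sigma>0$ small, and constants depend only on $d$. Put $N[f]=D^2f\,\nabla f\cdot\nabla f/|\nabla f|^2$ where $\nabla f\neq0$, and $N[f]=0$ elsewhere. If $\sigma$ is small enough, a $p$-harmonic function satisfies
\begin{equation}\label{strong}
u\in W^{2,2d}_{loc},\qquad\Delta u=\sigma N[u]\quad\text{a.e.}
\end{equation}
We recall the standard argument. On a ball, $u$ is the $W^{1,p}$ limit as $\eta\to0$ of the solutions of $\operatorname{div}\big((\eta^2+|\nabla w|^2)^{(p-2)/2}\nabla w\big)=0$ with the same boundary values, which are smooth and uniformly bounded (see \cite{Le}). In nondivergence form, the coefficient matrices of these equations are within $\sigma$ of the identity. The Calder\'on--Zygmund inequality then gives uniform interior $W^{2,2d}$ bounds (\cite{GT}, proof of Theorem 9.11). The equation in \eqref{strong} is classical where $\nabla u\neq0$, and $D^2u=0$ a.e.\ on $\{\nabla u=0\}$.

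Let $\mathcal E$ be the space of $f\in W^{2,2d}(B_1)$ with $f(0)=0$ and $\nabla f(0)=0$. On it, $\|f\|=\|D^2f\|_{L^{2d}(B_1)}$ is an equivalent norm, which controls the $C^1(\overline{B_1})$ norm. Let $\Pi f$ be the $L^2(\partial B_1)$ projection of $f$ on the homogeneous harmonic polynomials of degree $2$, and let $|\cdot|_2$ be the norm of $L^2(\partial B_1)$.

For $p>2$, the argument of \cite{Oh} rests on upper bounds for integrals like the one below. Here we need a lower bound. For the axially symmetric quadratic, the sign appears in \cite{ACP}.

\begin{lem}\label{Lpos}
There are $\eta_0,c_0>0$ such that, if $f\in\mathcal E$ and $\|f-\Pi f\|\leq\eta_0|\Pi f|_2$, then
\[
\int_{B_1}(\Pi f)\,N[f]\geq c_0|\Pi f|_2^2 .
\]
\end{lem}

\begin{proof}
Let $P=\frac12AX\cdot X$, with $A\neq0$ symmetric and trace free. If $f_j\to P$ in $\mathcal E$, then $N[f_j]\to N[P]$ in $L^1$, because $\nabla P\neq0$ a.e. By homogeneity and the compactness of $\{|P|_2=1\}$, it suffices to show that $\int_{B_1}PN[P]>0$.

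The function $N[P]=A^2X\cdot AX/|AX|^2$ is homogeneous of degree $0$, and the field $N[P]\nabla P$ is Lipschitz. Since $\Delta P=0$, the divergence theorem gives
\begin{align*}
2(d+2)\int_{B_1}PN[P]&=\int_{\partial B_1}N[P]\,\nabla P\cdot X=\int_{B_1}\nabla N[P]\cdot AX\\
&=2\int_{B_1}\frac{|A^2X|^2|AX|^2-(A^2X\cdot AX)^2}{|AX|^4}.
\end{align*}
The last integrand is nonnegative, and it vanishes only where $AX$ is an eigenvector of $A$. That set is null, because $A$ has eigenvalues of both signs.
\end{proof}

\begin{prop}\label{Pdecay}
There is $\sigma_0=\sigma_0(d)\in(0,1)$ with the following property. If $0<\sigma<\sigma_0$, $u$ is $p$-harmonic near $0$, $u(0)=0$ and $\nabla u(0)=0$, then $u(X)=O(|X|^{2+c_0\sigma})$.
\end{prop}

\begin{proof}
After a dilation we may assume that $u$ is $p$-harmonic near $\overline{B_1}$. Write $f_r(X)=r^{-2}f(rX)$, so that $\|f_r\|\leq r^{-1/2}\|f\|$ for $r\leq1$. Let
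\[
P^r=\Pi u_r,\qquad a(r)=|P^r|_2,\qquad e(r)=\|u_r-P^r\| .
\]
By Green's identity and \eqref{strong},
\begin{equation}\label{green}
\frac r2\frac{d}{dr}a(r)^2=\int_{\partial B_1}P^r\,(X\cdot\nabla u_r-2u_r)=\sigma\int_{B_1}P^rN[u_r].
\end{equation}

Solve $\Delta g=\Delta u_r$ in $B_1$ with zero boundary values, and subtract from $g$ its first order Taylor polynomial at $0$. Then $g\in\mathcal E$, $\Pi g=0$, and $\|g\|\lesssim\sigma(a(r)+e(r))$ by \eqref{strong}. The function $h=u_r-P^r-g\in\mathcal E$ is harmonic and $\Pi h=0$, so $h=O(|X|^3)$. Thus $\Pi h_\tau=0$ and $\|h_\tau\|\lesssim\tau\|h\|$ for $\tau\leq1/2$. Moreover $u_{\tau r}=P^r+h_\tau+g_\tau$. Hence we can fix $\tau=\tau(d)$ so that $a_j=a(\tau^j)$ and $e_j=e(\tau^j)$ satisfy
\begin{equation}\label{rec}
e_{j+1}\leq\tfrac14e_j+C_1\sigma(a_j+e_j),\qquad a_{j+1}\leq a_j+C_1\sigma(a_j+e_j).
\end{equation}

For $\tau^{j+1}\leq r\leq\tau^j$, rescaling $u_{\tau^j}-P^{\tau^j}$ shows that $e(r)+|a(r)-a_j|\lesssim e_j$. So there is $\eta_1\in(0,1)$ such that Lemma \ref{Lpos} applies to all these $u_r$ whenever $e_j\leq\eta_1a_j$. Integrating \eqref{green},
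\begin{equation}\label{gain}
a_{j+1}\leq\tau^{c_0\sigma}a_j\qquad\text{if }e_j\leq\eta_1a_j .
\end{equation}

Let $n_j=\max\{a_j,2e_j/\eta_1\}$. By \eqref{rec},
\[
2e_{j+1}/\eta_1\leq\big(\tfrac14+4C_1\sigma/\eta_1\big)n_j .
\]
If $e_j>\eta_1a_j$, then $a_j\leq n_j/2$, and \eqref{rec} gives $a_{j+1}\leq(\frac12+2C_1\sigma)n_j$. Otherwise \eqref{gain} applies. In either case $n_{j+1}\leq\tau^{c_0\sigma}n_j$, provided $\sigma$ is small enough. Since $\sup_{B(0,\tau^j)}|u|\lesssim\tau^{2j}n_j$, the proposition follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem 2}]
Take $p_d=2-\sigma_0$. At noncritical points both expansions are known (\cite{MPR}, \cite{IMW}). At a critical point $X$, both $|M_ru(X)-u(X)|$ and $|\mu_ru(X)-u(X)|$ are bounded by a constant times $\sup_{B(X,r)}|u-u(X)|$. This is $o(r^2)$ by Proposition \ref{Pdecay}.
\end{proof}

\begin{remark}
Lemma \ref{Lmeans} does not require $Q$ to be invertible. Adding dummy variables to a three dimensional example therefore gives, for all $p>2$ and $d\geq3$, a $p$-harmonic function for which \eqref{AMVP} and \eqref{VMVP} fail on an affine subspace of dimension $d-3$.
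\end{remark}

\end{document}
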